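\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\m}{\boldsymbol m}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ins}{\mathrm{in}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The conformal limit, uniformly in the degree]{The conformal limit for chiral bimerons,\\ uniformly in the degree}
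\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the energy
\[
E_\sigma(\m)=\int_{\R^2}\Big(\frac12|\nabla\m|^2+\sigma^2\,\m\cdot\nabla\times\m+\sigma^2m_3^2\Big)dx
\]
of an easy-plane chiral magnet, on maps $\m\colon\R^2\to\Sp^2$ of degree $q$. Deng, Ignat and Lamy described its minimizers for $|q|=1$ and $\sigma\ll1$. We show that in arbitrary degree the conformal limit is governed by the single parameter $s=\sigma^2|q|$. If $s$ is below an absolute constant, then minimizers exist, their energy obeys the degree-one expansion with $s$ in place of $\sigma^2$, and all but a small fraction of their degree is carried by M\"obius bubbles of size about $1/\ln(1/s)$. All constants are independent of $q$. The proof uses a null Lagrangian instead of the rigidity of M\"obius maps, and a binding inequality obtained by averaging over relative positions.
\end{abstract}

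\maketitle

\section{Introduction}

\subsection{Energy functional and topological degree}

A thin easy-plane ferromagnet with Dzyaloshinskii--Moriya interaction (DMI) is modelled by a magnetization $\m\colon\R^2\to\Sp^2$ with energy $E_\sigma=D+\sigma^2(A+\widetilde H)$, where
\begin{gather*}
D(\m)=\frac12\int_{\R^2}|\nabla\m|^2\,dx,\qquad A(\m)=\int_{\R^2}m_3^2\,dx,\\
\widetilde H(\m)=2\int_{\R^2}m_3(\partial_1m_2-\partial_2m_1)\,dx .
\end{gather*}
We keep the notation of Deng, Ignat and Lamy \cite{DIL}. If $D(\m)<\infty$, then
\[
Q(\m)=\frac1{4\pi}\int_{\R^2}\m\cdot(\partial_1\m\times\partial_2\m)\,dx
\]
is an integer \cite[Appendix~A]{DIL}. Minimizers with $Q=\pm1$ are known as \emph{bimerons}. For small $\sigma$, \cite[Theorem~1.1]{DIL} shows that they exist, expands their energy, and identifies them as perturbed M\"obius maps of size $1/\ln(1/\sigma^2)$. We extend these three assertions to all degrees up to a constant multiple of $\sigma^{-2}$.

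\subsection{Symmetries}

Identify $\R^2$ with $\C$, and let $R_\phi$ be the rotation of angle $\phi$ about $\mathbf e_3$. Translations $\mathfrak T_{z_0}\m=\m(\cdot-z_0)$ and corotations $\mathfrak R_\phi\m=R_\phi\m(e^{-i\phi}\cdot)$ preserve $E_\sigma$ and $Q$. Since $-\m$ has the same energy as $\m$ and the opposite degree, it is enough to treat $Q<0$. This is the sign carried by holomorphic functions $w$ when $\m=\Phi(w)$, where
\[
\Phi(w)=\Big(\frac{2w}{1+|w|^2},\frac{|w|^2-1}{1+|w|^2}\Big).
\]
The model bimeron is $\Phi(w_*)$, with $w_*(z)=i(z-1)/(z+1)$.

\subsection{The conformal limit in high degree: heuristic description}

Place $n$ bimerons of size $\rho$, with spacing $L\rho$, on a line orthogonal to the far-field magnetization. Their out-of-plane tails cancel beyond the distance $L\rho$, so $A\approx4\pi n\rho^2\ln L$, while $\widetilde H\approx-4\pi n\rho$. The in-plane angle jumps by an amount of order $1/L$ across the chain. If the chain thins out towards its ends, absorbing this jump costs an exchange energy of order $1/L^2$, regardless of $n$. This suggests
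\[
E_\sigma-4\pi n\approx\frac C{L^2}+4\pi\sigma^2n\,(\rho^2\ln L-\rho),
\]
which is the reduced energy of one bimeron in \cite[\S~4]{DIL}, with $\sigma^2n$ in place of $\sigma^2$. We will prove that no other arrangement does better, at the precision of \cite{DIL}.

\subsection{Functional framework and precise statement}

Let $\mathcal W$ be the set of maps $\m\in H^1_{\rm loc}(\R^2;\Sp^2)$ with $D(\m)+A(\m)<\infty$, and let $\mathcal W_q=\mathcal W\cap\{Q=q\}$.

\begin{theorem}\label{t:main}
There are absolute constants $s_0,C>0$ such that the following holds for every $\sigma>0$ and every integer $n\ge1$ with $s=\sigma^2n\le s_0$.
\begin{enumerate}
\item[(i)] The energy $E_\sigma$ has a minimizer in $\mathcal W_{-n}$, and
\[
\bigg|\min_{\mathcal W_{-n}}E_\sigma-4\pi n+\frac{2\pi s}{\ln\big((1/s)\ln^2(1/s)\big)}\bigg|\le\frac{Cs}{\ln^2(1/s)} .
\]
\item[(ii)] For every minimizer $\m$ there are $N$ disjoint discs $B(z_k,s^{-1/10})$ and M\"obius maps $\Psi_k=\mathfrak T_{z_k}\mathfrak R_{\phi_k}\Phi\big(w_*(e^{-i\alpha_k}\,\cdot\,/\rho_k)\big)$ such that
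\begin{gather*}
\int_{B(z_k,s^{-1/10})}|\nabla(\m-\Psi_k)|^2\,dx\le s^{1/5}\qquad\text{for }1\le k\le N,\\
|N-n|+\sum_{k=1}^N\Big(\big|\ln(1/s)\,\rho_k-1\big|^2+\alpha_k^2\Big)\le\frac{Cn}{\ln(1/s)} .
\end{gather*}
\item[(iii)] For every minimizer $\m$, some disc $B$ of radius $C\sqrt n/\sigma$ satisfies $\int_Bm_3^2\,dx\ge A(\m)/C$.
\end{enumerate}
\end{theorem}

For fixed $n$ and small $\sigma$, part (ii) gives $N=n$. If instead $n\approx\sigma^{-2\theta}$ with $0<\theta<1$, then the bimerons are larger than an isolated one by the factor $1/(1-\theta)$, and so is the energy gain per unit degree. The logarithm disappears when $s$ reaches order one:

\begin{cor}\label{c:all}
There is an absolute constant $C$ such that, for $\sigma^2\le s_0$ and all $q\in\Z\setminus\{0\}$, with $s=\sigma^2|q|$,
\[
\frac1C\,\frac{s}{\ln(2+1/s)}\le4\pi|q|-\inf_{\mathcal W_q}E_\sigma\le C\,\frac{s}{\ln(2+1/s)} .
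\]
\end{cor}

\begin{rem}
We do not know whether the infimum is attained when $\sigma^2|q|>s_0$. Part (iii) agrees with the length of the chain described above, but we do not prove that minimizers are chains.
\end{rem}

\subsection{Comparison with earlier work}

For $n=1$, part (i) and the bounds on $\rho_1,\alpha_1$ are those of \cite{DIL}, where the distance to the M\"obius map is estimated with a better rate than ours. Bacho and Melcher \cite{BM} construct unit-degree bimerons on the disc and the torus for all subcritical couplings, and study their conformal and large-domain limits. Both papers use the rigidity estimate of Bernand-Mantel, Muratov and Simon \cite{BMS}, which fails in that form in higher degree \cite{DSW,Rupflin}. Clusters and chains of bimerons have been found numerically, see e.g.\ \cite{ML}.

For skyrmions, where the far field is vertical, Muratov, Simon and Slastikov \cite{MSS} obtain higher-degree minimizers on large bounded domains. On the plane and for the potential $(1-m_3)^2$, Ibrahim, Miura, Rom\'an and Shimizu \cite{IMRS} compute the infimum in every degree. It is linear in the degree for each sign, and for subcritical couplings it is not attained when $|q|\ge2$. In our model the infimum is strictly subadditive.

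\subsection{Proof ideas}

There are three main ingredients.

\begin{itemize}
\item For the lower bound we factor out a slowly varying in-plane phase and subtract a null Lagrangian from the DMI term. After completing a square, what is left is a weighted topological density, whose integral is known exactly. This is in the spirit of the Bogomolny-type identities of \cite{Melcher,DM,BRS}, but our null Lagrangian contains a logarithmic cut-off in the target. Nothing needs to be known about the positions of the bubbles.
\item The completed square vanishes when a Riccati equation holds, and the solutions of that equation are the optimal M\"obius maps. This leads to (ii).
\item Existence follows by concentration-compactness \cite{Lions} from a binding inequality, Proposition~\ref{p:binding}. Deriving binding from the attraction of far fields is a classical idea in Skyrme models \cite{PSZ,MaSS,JS}, and it requires information on the leading multipoles. We avoid that requirement by superposing two minimizers at a finite distance and averaging over their relative position.
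\end{itemize}

\subsection{Plan of the article}

In \S~\ref{s:prelim} we put the energy in complex form. The upper and lower bounds are proved in \S~\ref{s:up} and \S~\ref{s:low}. Minimizers are described in \S~\ref{s:min}, and the binding inequality is proved in \S~\ref{s:bind}. In \S~\ref{s:exist} we obtain existence by induction on the degree and conclude.

\section{Complex form of the energy}\label{s:prelim}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and those denoted $c,C$, are absolute. The threshold $s_0$ is chosen last. Unspecified integrals and $L^p$ norms $\|\cdot\|_p$ are over $\R^2$. We view plane vectors as complex numbers, and write $\partial,\db$ for the Wirtinger derivatives and $\nabla^\perp=i\nabla$.

Write $\m=(M,u)$ with $M=m_1+im_2$ and $u=m_3$, so that $2\partial M=\dv M+i\curl M$. Set $\lambda=\sqrt2\,\sigma$. Multiplying all lengths by $\lambda$ turns $E_\sigma$ into
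\[
\E(\m)=\int\frac12|\nabla\m|^2+\frac12u^2+\lambda u\curl M ,
\]
and we work with $\E$ from now on. Let $\deg\m=-Q(\m)$ and $I(n)=\inf_{\mathcal W_{-n}}\E=I(-n)$. To $n\ge1$ with $s=\sigma^2n\le s_0$ we associate
\[
T=\frac12\ln\Big(\frac1s\ln^2\frac1s\Big),\qquad \e=\frac\lambda{2T},\qquad\delta=\e\sqrt n .
\]
They satisfy $\sqrt{2s}=2T\delta$, $\lambda n\e=2T\delta^2$ and $\ln(1/\delta)=T+O(1)$. The expansion in Theorem~\ref{t:main} reads
\begin{equation}\label{eq:goal}
I(n)=4\pi n-2\pi T\delta^2+O(\delta^2).
\end{equation}

For $\m=\Phi(w)$ let $a=2|\partial w|/(1+|w|^2)$ and $b=2|\db w|/(1+|w|^2)$. These functions are invariant under rotations of the sphere, and $\frac12|\nabla\m|^2=a^2+b^2$. The topological density is $a^2-b^2$: by density of smooth maps in $H^1(\Sp^2;\Sp^2)$,
\begin{equation}\label{eq:deg}
\int g(\m)(a^2-b^2)=\deg\m\int_{\Sp^2}g\qquad\text{for all }g\in C(\Sp^2).
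\end{equation}
In particular
\begin{equation}\label{eq:E}
\E(\m)=4\pi\deg\m+\int2b^2+\frac12u^2-\lambda\im\mu,\qquad\text{where }\mu=-2u\,\partial M .
\end{equation}
Young's inequality gives
\begin{equation}\label{eq:basic}
\E\ge(1-4\lambda^2)D+\tfrac14A\ge4\pi(1-4\lambda^2)|\deg\m|.
\end{equation}

The function $G=M(1-u)=4w/(1+|w|^2)^2$ is smooth on $\Sp^2$, and direct differentiation shows that
\begin{equation}\label{eq:G}
dG+2u\,dM=-M^2\,d\bar w,\qquad\text{hence}\qquad\partial G=\mu-M^2\,\overline{\db w}=\mu+O(b).
\end{equation}
We also use
\[
j=m_1\nabla m_2-m_2\nabla m_1,\qquad J=j-\nabla^\perp u,\qquad\beta=\frac i2J=|M|^2\,\frac{\db w}w .
\]
Note that $|\beta|=|M|b$ and $M^2\,\overline{\db w}=w\bar\beta$.

The following construction is taken from \cite[Lemma~8]{DM} and \cite[\S~6]{DIL}.

\begin{lem}\label{l:cut}
Let $\m\in\mathcal W$, $R\ge1$ and $\int_{B_{2R}\setminus B_R}|\nabla\m|^2+u^2\le\nu$, with $\nu$ small. There are $r\in(R,2R)$, $\boldsymbol\xi\in\Sp^1\times\{0\}$ and $\m^\ins\in\mathcal W$, equal to $\m$ in $B_r$ and to $\boldsymbol\xi$ outside $B_{2r}$, such that
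\begin{gather*}
\sup_{|x|>r}|\m^\ins-\boldsymbol\xi|^2+\int_{|x|>r}|\nabla\m^\ins|^2+(u^\ins)^2\lesssim\nu,\\
\E(\m^\ins)+I(\deg\m-\deg\m^\ins)\le\E(\m)+C\nu .
\end{gather*}
\end{lem}

\begin{proof}
Choose $r$ with $r\int_{\partial B_r}|\nabla\m|^2+u^2\le2\nu$. On $\partial B_r$ the map $\m$ is within $C\sqrt\nu$ of a point $\boldsymbol\xi$ of the equator. Interpolate linearly in $|x|$ between $\m|_{\partial B_r}$ and $\boldsymbol\xi$, and project onto $\Sp^2$. Doing this on $B_{2r}\setminus B_r$ gives $\m^\ins$. Doing it on $B_r\setminus B_{r/2}$ gives a map equal to $\m$ outside $B_r$. The energies and degrees of these two maps add up to those of $\m$ up to $O(\nu)$, and degrees are integers.
\end{proof}

Letting $R\to\infty$, we see that $I(n)$ can be computed with maps that are constant outside a disc. After a corotation, two such maps can be placed side by side. Therefore
\begin{equation}\label{eq:subadd}
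I(p+p')\le I(p)+I(p')\qquad\text{for all }p,p'\in\Z .
\end{equation}

\section{Energy upper bound}\label{s:up}

\begin{prop}\label{p:up}
If $s\le s_0$, then $I(n)\le4\pi n-2\pi T\delta^2+C\delta^2$.
\end{prop}

\begin{proof}
Use the conformal coordinate $t=x+iy\in\C/\pi\Z$ given by $z=-\sqrt n\cot t$, for which $dz/dt=\sqrt n/\sin^2t$. Let $\chi$ be a cut-off function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
h_0=\frac{|\sin t|^2}{\cosh2y}=\frac12-\frac{\cos2x}{2\cosh2y}=\frac n{n+|z|^2},\qquad h=\chi(ny)\sin^2t+(1-\chi(ny))h_0 .
\]
Since $h_0=\sin^2t$ for $y=0$, we have $|\nabla_th|\lesssim e^{-2|y|}$. Also $|h|\lesssim h_0\le|\sin t|^2$. Our competitor is $\m=\Phi(w)$ with
\[
w=-i\,\frac{1+v}{1-v},\qquad v=-\delta\,h(t)\tan(nt).
\]
As a function of $z$, $v$ is meromorphic on $\{n|y|<1\}$, smooth elsewhere, and $O(|z|^{-3})$ at infinity. It has $n$ simple poles, at $t_k=(k-\frac12)\pi/n$, each with residue $\e$. Hence $\deg\m=n$.

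\emph{Dirichlet term.} On the support of $\db v$ we have $|\tan nt|\lesssim1$. By conformal invariance,
\[
\int b^2\le4\int|\db v|^2\lesssim\delta^2\int_{\C/\pi\Z}|\nabla_th|^2\lesssim\delta^2 .
\]

\emph{DMI term.} Integrating \eqref{eq:G} gives $\int\mu=-2i\int(1+O(|v|))\,\overline{\db v}$. By Stokes' formula, the pointwise derivative satisfies $\int\db v=-\pi n\e$. Moreover $\int|v||\db v|\lesssim\delta\|h_0\|_2\|\db v\|_2\lesssim\sqrt n\,\delta^2$. Thus
\[
-\lambda\im\int\mu=-2\pi\lambda n\e+O(\delta^2)=-4\pi T\delta^2+O(\delta^2).
\]

\emph{Anisotropy term.} We have $|u|\le\min(1,2|\re v|)$. Outside the discs $\{|t-t_k|<1/n\}$ we have $|\re v|\lesssim\delta|\sin t|^2e^{-2n|y|}$, because $h$ is real for $n|y|\ge2$. The area element is $n|\sin t|^{-4}dx\,dy$, so this region contributes $O(\delta^2)$ to $A$. In the $k$-th disc put $\xi=n(t-t_k)$. There $|\sin t|\asymp\sin t_k$ and $v=\delta|\sin t|^2(1/\xi+O(1))$. We use $|u|\le1$ for $|\xi|\le\delta\sin^2t_k$ and $|u|\le2|\re v|$ otherwise. The contribution of the disc is then at most
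\[
4\pi\e^2\ln\frac1{\delta\sin^2t_k}+C\e^2 .
\]
Since $\prod_k\sin t_k=2^{1-n}$, we get $A\le4\pi T\delta^2+C\delta^2$. We conclude by \eqref{eq:E}.
\end{proof}

In particular $I(1)<4\pi$, and \eqref{eq:subadd} gives $I(p)\le4\pi|p|$ for all $p\in\Z$.

\section{Energy lower bound}\label{s:low}

\subsection{A slowly varying phase}

Fix a smooth radial probability density $\kappa'$ supported in $B_{1/2}$. Let $\kappa=\kappa'*\kappa'$ and $\kappa_L=L^{-2}\kappa(\cdot/L)$, and define $\kappa'_L$ in the same way.

\begin{lem}\label{l:phase}
Let $\m\in\mathcal W$ and $\Lambda>0$, and assume that $\|b\|_2+(\|\mu\|_1+\|u\|_2)/\Lambda$ is small. Then $G*\kappa_\Lambda$ has a smooth argument $\psi\colon\R^2\to\R$, with
\[
\|\nabla\psi\|_2\lesssim\|b\|_2+\|\mu*\kappa_\Lambda\|_2,\qquad\Lambda\|\nabla\psi\|_\infty\lesssim\|b\|_2+\|\mu\|_1/\Lambda .
\]
The map $\tilde\m=(e^{-i\psi}M,u)$ has the same degree as $\m$, and $\tilde b\le b+|\nabla\psi|$. Its distance $d=|\tilde\m-\mathbf e_1|$ to $\mathbf e_1$ satisfies $d\lesssim f_1+f_2+|u|$, where $f_1,f_2\ge0$ and
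\begin{equation}\label{eq:f}
\|f_1\|_1\lesssim\Lambda\|\mu\|_1,\qquad\|f_1\|_{3/2}\lesssim\Lambda^{1/3}\|\mu\|_1,\qquad\|f_2\|_2\lesssim\Lambda\|b\|_2 .
\end{equation}
In particular $d\in L^2$.
\end{lem}

\begin{proof}
Let $G_\Lambda=G*\kappa_\Lambda$. The kernel $k(z)=(\pi\bar z)^{-1}\int_{|y|>|z|}\kappa_\Lambda$ is supported in $B_\Lambda$, and $G-G_\Lambda=k*\partial G$. By \eqref{eq:G} and Young's inequality, $|G-G_\Lambda|\le f_1+f_2$ with \eqref{eq:f}. Since $\|\nabla f\|_2=2\|\partial f\|_2$ whenever $\nabla f\in L^2$, \eqref{eq:G} also shows that $\nabla G_\Lambda$ obeys the two bounds claimed for $\nabla\psi$.

Next, $|M-G_\Lambda|+||G_\Lambda|-1|\lesssim f_1+f_2+|u|$. The right-hand side has small average on every disc of radius $\Lambda$, and $G_\Lambda$ has small oscillation on such discs. Hence $|G_\Lambda|\ge1/2$ everywhere, and the estimates follow. Finally, the degree of $(e^{-it\psi}M,u)$ is an integer depending continuously on $t$.
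\end{proof}

In the rest of this section $\m$ has degree $n$ and $\E(\m)\le4\pi n$. By \eqref{eq:basic},
\begin{equation}\label{eq:apriori}
\int b^2+u^2\lesssim s,\qquad\int|\nabla\m|^2\lesssim n .
\end{equation}
Since $|u|^{-1/2}$ is integrable on $\Sp^2$, \eqref{eq:deg} gives $\int(|u|+s)^{-1/2}|\nabla\m|^2\lesssim n$. Therefore
\begin{equation}\label{eq:mu1}
\|\mu\|_1\lesssim\int|u||\nabla\m|\lesssim\Big(n\int u^2(|u|+s)^{1/2}\Big)^{1/2}.
\end{equation}
So Lemma~\ref{l:phase} applies whenever $\max(1,\sqrt n/T)\le\Lambda\le\sqrt n$. Fix such a $\Lambda$ and set
\[
\tau=C_1\e\Lambda,\qquad\theta=(|u|+s)^{1/2}+\min(1,\tau/|u|)\le3,\qquad X=\int b^2+\theta u^2 .
\]
Here $C_1$ is a large absolute constant, fixed in the proof of Proposition~\ref{p:low}. Until then, implicit constants do not depend on it. For small $s_0$ we have $\ln(1/\tau)\asymp T$. Combining $\ln^2(1+t)\le\min(t,t^2)$ with \eqref{eq:f} and \eqref{eq:mu1}, we obtain
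\begin{equation}\label{eq:area}
\e^2\int\ln^2\Big(1+\frac d\tau\Big)\lesssim\e^2\Big(\frac{\Lambda\sqrt{nX}}\tau+\frac{\Lambda^2X}{\tau^2}\Big)\lesssim\delta^2+\frac X{C_1^2}.
\end{equation}

\subsection{A null Lagrangian for the DMI term}

Let $v=re^{i\vartheta}$ be the stereographic coordinate centred at $\mathbf e_1$, defined by $w=(1+v)/(1-v)$. On the sphere,
\[
u=\frac{2r\cos\vartheta}{1+r^2},\qquad G=1-2\bar v+O(r^2).
\]
Let $T'=\ln(1/\tau)-1$. Choose a smooth function $\eta$, equal to $1$ on $(-\infty,\ln\tau]$ and to $0$ on $[0,\infty)$, with $\eta'=-1/T'$ on $[\ln\tau+1,-1]$ and $|\eta'|+|\eta''|\lesssim1/T$. Evaluating $\eta$ and its derivatives at $\ln r$, define two smooth functions on $\Sp^2$ by
\[
F=\bar v\,\eta+\frac14\Big(v-\frac{\bar v^2}v\Big)\eta',\qquad P=G-1+2F .
\]
The second term in $F$ is chosen so that
\begin{equation}\label{eq:Fv}
F_v=e^{-2i\vartheta}\cos\vartheta\,\Big(\eta'\cos\vartheta+\frac i2\eta''\sin\vartheta\Big)
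\end{equation}
vanishes on the equator. Thus $F_v/u$ is smooth.

With $d$ the distance to $\mathbf e_1$, we have $|\nabla P|\lesssim d+|1-\eta|+|\eta'|+|\eta''|$. By concavity, $d\lesssim T^{-1}\ln(1+d/\tau)$. Hence
\begin{equation}\label{eq:P}
\frac{|P|}d+|\nabla P|+|F_v|+|u|\lesssim\frac1T\ln\Big(1+\frac d\tau\Big).
\end{equation}
By \eqref{eq:G}, the form $dP+2u\,dM-2F_v\,dv$ has type $(0,1)$. We pull it back by $\tilde\m$, whose coordinate is denoted by $v$ from now on. Since $M=e^{i\psi}\tilde M$, this gives
\begin{equation}\label{eq:split}
\mu=\partial\big(e^{i\psi}P(\tilde\m)\big)+\mu'+\mu'',\qquad\mu'=-2e^{i\psi}F_v\,\partial v,
\end{equation}
where $|\mu''|\lesssim T^{-1}(b+|\nabla\psi|)\ln(1+d/\tau)$. As $d\in L^2$, the function $e^{i\psi}P(\tilde\m)$ belongs to $W^{1,1}$, so the first term has zero integral. Put $X'=X+\|\mu*\kappa_\Lambda\|_2^2$. By \eqref{eq:area},
\begin{equation}\label{eq:rem}
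\lambda\|\mu''\|_1\lesssim\sqrt{X'}\Big(\delta+\frac{\sqrt{X'}}{C_1}\Big)\lesssim C_1\delta^2+\frac{X'}{C_1}.
\end{equation}

\subsection{Lower bound for the full energy}

Let $\omega=1-\theta/6\in[\frac12,1]$, and define $\gamma\ge|\mu'|$ by
\begin{equation}\label{eq:gamma}
\lambda\gamma=\frac\omega2u^2+\frac{\lambda^2|\mu'|^2}{2\omega u^2},\qquad\text{so that}\qquad\lambda(\gamma-\im\mu')=\frac\omega2\Big|u+\frac{i\lambda\mu'}{\omega u}\Big|^2 .
\end{equation}

\begin{prop}\label{p:low}
For a suitable $C_1$, and for $\m$ and $\Lambda$ as above,
\begin{align*}
\E(\m)-4\pi n+2\pi T\delta^2&\ge cX+\lambda\int(\gamma-\im\mu')-C\delta^2\\
&\quad+c\,\delta^2\ln\frac{\sqrt n}\Lambda-C\|\mu*\kappa_\Lambda\|_2^2 .
\end{align*}
If $\Lambda=\sqrt n$, the last term can be omitted. In particular \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
By \eqref{eq:Fv}, the second term of $\lambda\gamma$ equals $g(\tilde\m)\tilde a^2$, where
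\[
g=\frac{\lambda^2(1+r^2)^4}{8\omega r^2}\Big(\eta'^2\cos^2\vartheta+\frac14\eta''^2\sin^2\vartheta\Big)\lesssim\frac{\e^2}{\tau^2}\le\frac1{C_1^2}.
\]
The area element of $\Sp^2$ is $4r(1+r^2)^{-2}dr\,d\vartheta$. On the support of $g$ we have $\theta\cos^2\vartheta\lesssim\sqrt r+\sqrt s+\tau/r$, and $\eta''$ is supported in two unit intervals. Therefore
\[
\int_{\Sp^2}g=\frac{\pi\lambda^2}{2T'}+O(\e^2).
\]
Now \eqref{eq:deg}, applied to $\tilde\m$, yields
\[
\int g(\tilde\m)\tilde a^2=n\int_{\Sp^2}g+\int g(\tilde\m)\tilde b^2\le\frac{2\pi T^2\delta^2}{T'}+C\delta^2+\frac{CX'}{C_1^2}.
\]
By \eqref{eq:E}, \eqref{eq:split} and \eqref{eq:rem},
\begin{align*}
\E(\m)-4\pi n&=\int2b^2+\frac{\theta u^2}{12}+\lambda(\gamma-\im\mu')-g(\tilde\m)\tilde a^2-\lambda\im\mu''\\
&\ge\frac X{12}+\lambda\int(\gamma-\im\mu')-\frac{2\pi T^2\delta^2}{T'}-CC_1\delta^2-\frac{CX'}{C_1}.
\end{align*}
If $\Lambda=\sqrt n$, then $\|\mu*\kappa_\Lambda\|_2^2\lesssim\|\mu\|_1^2/n\lesssim X$ by \eqref{eq:mu1}. We fix $C_1$ so that $CX'/C_1\le X/24$ in that case. It remains to insert $T'=T+\ln(\sqrt n/\Lambda)+O(1)$.
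\end{proof}

\section{Description of minimizers}\label{s:min}

In this section $s\le s_0$ and, unless stated otherwise, $\m$ is a minimizer of degree $n$. The objects of \S~\ref{s:low} are taken with $\Lambda=\sqrt n$, so that $\tau\asymp\delta$. Propositions~\ref{p:up} and~\ref{p:low} and the bound \eqref{eq:rem} give
\begin{equation}\label{eq:near}
X+\lambda\int(\gamma-\im\mu')+\lambda\|\mu''\|_1\lesssim\delta^2 .
\end{equation}
Let $\mathfrak e=b^2+u^2+\lambda|u||\nabla\m|$. From \eqref{eq:E} we have $\int u^2\le2\lambda\|\mu\|_1$. Together with \eqref{eq:mu1}, this gives
\begin{equation}\label{eq:tame}
\int b^2+\min(u^2,\delta|u|)\lesssim\delta^2,\qquad\int\mathfrak e\lesssim\lambda n\e\le s,\qquad\int|\nabla\m|^2\lesssim n .
\end{equation}

\subsection{The Euler--Lagrange equation}

Minimizers solve
\begin{equation}\label{eq:EL}
\Delta\m+|\nabla\m|^2\m=\mathbf t,\qquad\mathbf t=(\mathrm{Id}-\m\otimes\m)(u\mathbf e_3+\lambda\nabla\times\m),
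\end{equation}
and $\|\mathbf t\|_2\lesssim\sqrt s$. We use the following case of \cite[Theorem~1.1]{ST}. A weak solution $\m\in H^1(B_1;\Sp^2)$ of $\Delta\m+|\nabla\m|^2\m=\mathbf t\in L^2$ belongs to $W^{2,4/3}_{\rm loc}$. Moreover there is an absolute $\nu_1\in(0,1)$ such that, if $\int_{B_1}|\nabla\m|^2\le\nu_1$, then
\begin{equation}\label{eq:epsreg}
\operatorname*{osc}_{B_{1/2}}\m+\|\nabla\m\|_{L^4(B_{1/2})}\lesssim\|\nabla\m\|_{L^2(B_1)}+\|\mathbf t\|_{L^2(B_1)}.
\end{equation}
Summing over unit discs shows that $\nabla\m\in L^4(\R^2)$, hence $\nabla\m\in H^1(\R^2)$.

The field $\mathbf B=\db\m+i\,\m\times\db\m$ satisfies $|\mathbf B|=\sqrt2\,b$, $\m\cdot\mathbf B=0$ and $B_3=\beta$. Since $\partial\m\times\db\m=\frac i2(b^2-a^2)\m$, equation \eqref{eq:EL} becomes
\[
4\partial\mathbf B=\mathbf t+i\,\m\times\mathbf t-4b^2\m .
\]
By Ladyzhenskaya's inequality $\|\mathbf B\|_4^2\lesssim\|\mathbf B\|_2\|\nabla\mathbf B\|_2$ and the smallness of $\|\mathbf B\|_2$,
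\begin{equation}\label{eq:B}
\|\nabla\mathbf B\|_2+\|b\|_4\lesssim\sqrt s .
\end{equation}
The third component of the same equation gives
\begin{equation}\label{eq:divcurl}
\begin{aligned}
\dv J=\dv j&=-\lambda\dv(uM)+\lambda u\dv M,\\
\curl J&=-u-\lambda\curl M+O(\mathfrak e).
\end{aligned}
\end{equation}

\begin{lem}\label{l:cores}
The set $\{|u|\ge1/2\}$ is covered by $O(n)$ discs $B(x_k,r_k)$, called cores, with $\sum r_k^2\lesssim\delta^2$. If $\zeta$ is bounded, Lipschitz and vanishes on the cores, then
\begin{equation}\label{eq:cacc}
\int\zeta^2|\nabla\m|^2\lesssim\int\zeta^2b^2+|\nabla\zeta|^2u^2 .
\end{equation}
In particular $\int_{\R^2\setminus U}|\nabla\m|^2\lesssim s$, where $U=\bigcup B(x_k,2)$.
\end{lem}

\begin{proof}
If $|u(x)|\ge1/2$, choose $r$ with $\int_{B(x,r)}|\nabla\m|^2=\nu_1$, and let $r'=\min(r,1)$. Decreasing $\nu_1$ if necessary, \eqref{eq:epsreg} gives $|u|\ge1/4$ on $B(x,r'/2)$. Thus $r'^2\lesssim\int_{B(x,r')}|u|^{5/2}\le X\lesssim\delta^2$, and so $r'=r$. Vitali's covering lemma provides the cores.

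Outside the cores, $j/|M|^2$ is locally the gradient of $\arg M$, and therefore $a^2-b^2=\curl(uj/|M|^2)$. We multiply by $\zeta^2$ and integrate by parts to get \eqref{eq:cacc}.
\end{proof}

\subsection{M\"obius bubbles}

\begin{prop}\label{p:mob}
Every minimizer satisfies part \textup{(ii)} of Theorem~\ref{t:main}.
\end{prop}

\begin{proof}
\emph{Step 1: A Riccati equation.} Where $3\tau<|v|<s^{1/8}$ we have $\eta'=-1/T'$ and
\[
\frac{i\lambda\mu'}{\omega u^2}=-K\,i\e e^{i\psi}\partial(1/v),\qquad K=\frac{T(1+|v|^2)^2}{T'\omega}=1+O(1/T+\theta),\qquad K\asymp1 .
\]
Since $\int u^2(1/T+\theta)^2\lesssim\delta^2$, it follows from \eqref{eq:gamma} and \eqref{eq:near} that
\[
\int_{\{3\tau<|v|<s^{1/8}\}}u^2\,\big|1-i\e e^{i\psi}\partial(1/v)\big|^2\lesssim\delta^2 .
\]
Choose a constant $r\in[s^{1/6},s^{1/8}]$ for which $\{r/4<|v|<r\}$ contributes $O(\delta^2/T)$ to this integral. We pass to the variable $\xi=rz/\e$ and the function $f=r/v$. Then
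\begin{equation}\label{eq:ricc}
\int\mathcal R\,d\xi\lesssim\frac nT,\qquad\mathcal R=\mathbf 1_{\{1<|f|<4\}}(\re f)^2\,|1-ie^{i\psi}\partial f|^2 .
\end{equation}
Let $a_f,b_f$ be the functions $a,b$ of the map $\mathbf f=\Phi(f)$, which has degree $n$. The transformation $v\mapsto r/v$ is $(1/r)$-Lipschitz on the sphere, and $\e/r\le1$. So Lemma~\ref{l:phase} and \eqref{eq:B} give, in the variable $\xi$,
\[
\|b_f\|_2+\|b_f\|_4+\|\nabla\psi\|_\infty\lesssim\sqrt s/r\le r^2 .
\]

\emph{Step 2: Good points.} Let $\Omega=\{|f-2|<1/2\}$. Fix a smooth $g_0\ge0$ on $\Sp^2$, with integral one and supported in $\Phi(B(2,1/2))$. Then $g_0(\mathbf f)a_f^2\lesssim\mathbf 1_\Omega+\mathcal R$. Call $\xi_0\in\Omega$ \emph{good} if $\int_{B(\xi_0,20)}\mathcal R\le\nu$, where $\nu$ is a small constant. We claim that $f$ is then uniformly close on $B(\xi_0,18)$ to
\begin{equation}\label{eq:affine}
\xi\mapsto f(\xi_0)-ie^{-i\psi(\xi_0)}(\xi-\xi_0),
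\end{equation}
with an error that tends to zero with $\nu$ and $s$.

The product of $1-4\pi g_0$ with the area form of $\Sp^2$ is exact. Integrating by parts against $\zeta^2$, for a cut-off function $\zeta$ supported in a disc of radius $t$ inside $B(\xi_0,20)$, we get
\[
\int\zeta^2|\nabla\mathbf f|^2\lesssim t^2+\nu+\|b_f\|_2^2+\int|\nabla\zeta|^2 .
\]
With a logarithmic cut-off this shows that $\int|\nabla\mathbf f|^2\le1$ on all discs of some fixed small radius centred in $B(\xi_0,19)$. On smaller concentric discs $B_t$ we have $|\int_{B_t}a_f^2-b_f^2|\lesssim t\int_{\partial B_t}|\nabla\mathbf f|^2$. Indeed, if the right-hand side is small, the boundary values have an extension with comparable energy, and gluing it to $\mathbf f|_{B_t}$ gives a map of degree zero. So $\mathcal D(t)=\int_{B_t}|\nabla\mathbf f|^2$ satisfies $\mathcal D\lesssim t\mathcal D'+t$. By Morrey's lemma, $\mathbf f$ obeys a uniform H\"older bound on $B(\xi_0,18)$.

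If the claim failed, a sequence of counterexamples would have a subsequence converging uniformly and weakly in $H^1$. The limit is holomorphic, and it coincides with \eqref{eq:affine} near $\xi_0$ because $\int_{B(\xi_0,20)}\mathcal R\to0$. It then coincides with \eqref{eq:affine} on the whole disc, a contradiction.

\emph{Step 3: Counting.} By the claim, $\Omega\cap B(\xi_0,18)\subset B(\xi_0,2)$ for each good point $\xi_0$, and $g_0(\mathbf f)(a_f^2-b_f^2)$ has integral one on $B(\xi_0,2)$. The good points thus fall into $N$ groups of diameter at most $2$, at mutual distances at least $18$. By \eqref{eq:ricc}, the remaining points of $\Omega$ have area $O(n/T)$. Applying \eqref{eq:deg} to $\mathbf f$ and $g_0$ gives $|N-n|\lesssim n/T$.

\emph{Step 4: Parameters.} Choose a good point $\xi_0$ in the $k$-th group. Subtracting from $f$ the Cauchy transform of $\mathbf 1_{B(\xi_0,18)}\db f$, we get a holomorphic function $h$ with $\|f-h\|_{W^{1,4}(B(\xi_0,18))}\lesssim r^2$. On $B(\xi_0,17)$ it is $C^2$-close to \eqref{eq:affine}, and it has a zero $\xi_k\in B(\xi_0,3)$. Let $\psi_k=\psi(\xi_k)$ and $H=1-ie^{i\psi_k}h'$.

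The function $|H|^{1/2}$ is subharmonic, and $|\re h|^{-2/3}$ has bounded integral on the annulus $\{2<|\xi-\xi_k|<3\}$. By H\"older's inequality on this annulus,
\[
|H(\xi_k)|^2\lesssim\int_{2<|\xi-\xi_k|<3}(\re h)^2|H|^2\lesssim\int_{B(\xi_k,3)}\mathcal R+r^4 .
\]
Define $\rho_k>0$ and a small angle $\alpha_k$ by $1-H(\xi_k)=e^{-i\alpha_k}/(2T\rho_k)$. Then $\sum_k(|2T\rho_k-1|^2+\alpha_k^2)\lesssim n/T$. As $2T=\ln(1/s)+O(\ln T)$, this is the required estimate.

Replacing $f$ by $h'(\xi_k)(\xi-\xi_k)$ and $\psi$ by $\psi_k$ turns $\m$ into a M\"obius map. In the original length units this map is $\Psi_k$, with $\phi_k=\psi_k-\pi/2$. To compare the two maps on $B(\xi_k,1)$, put $y=(\xi-\xi_k)/r$. Then $h/r=h'(\xi_k)y+O(r|y|^2)$, with the corresponding bound on the derivative. Since $|\nabla^\ell\Phi(y)|\lesssim(1+|y|)^{-1-\ell}$ for $\ell=1,2$, this remainder changes the gradient of the map by $O(r/(1+|y|))$. The differences $(f-h)/r$ and $\psi-\psi_k$ are $O(r)$ in $L^\infty\cap\dot H^1$. Hence
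\[
\int_{B(\xi_k,1)}|\nabla(\m-\Psi_k)|^2\lesssim r^2\ln(1/r)=o(s^{1/5}).
\]
In the original units the disjoint discs $B(\xi_k,1)$ have radius $1/(2Tr)\ge s^{-1/10}$.
\end{proof}

\subsection{Large-scale estimates}

For $L>0$ we set
\begin{gather*}
[f]_L=L^{-2}\big\||f|*\mathbf 1_{B_L}\big\|_2,\qquad\|\zeta\|_{(L)}=\|\zeta\|_\infty+L\|\nabla\zeta\|_\infty,\\
\|f\|_{*,L}=\sup\Big\{\Big|\int\zeta f\Big|\colon\|\zeta\|_{(L)}\le1\Big\}.
\end{gather*}
Note that $[f]_L\lesssim\min(\|f\|_2,\|f\|_1/L)$ and
\begin{equation}\label{eq:conv}
\|f*\kappa'_L\|_2+L\|\nabla f*\kappa'_L\|_2+L\big\||f|*\kappa_L\big\|_\infty\lesssim[f]_L .
\end{equation}
We split $j$ into a gradient and a \emph{dipole density} $V\in L^1\cap L^2$:
\[
j=\nabla\varphi+V,\qquad\varphi=\psi+\tilde m_2 .
\]

\begin{lem}\label{l:tame}
Let $\m\in\mathcal W$ be any map, of any degree, satisfying \eqref{eq:tame}. Let $\psi$ be given by Lemma~\ref{l:phase} with $\Lambda=\sqrt n$. Then, for $L\ge\sqrt n$,
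\begin{gather*}
\|\nabla\psi\|_2+\sqrt n\,\|\nabla\psi\|_\infty+[u]_L+\|\nabla\varphi*\kappa'_L\|_2+\|\nabla M*\kappa'_L\|_2\lesssim\delta,\\
[d]_L+\|V\|_{*,L}\lesssim n\e,\qquad\|V+2ie^{i\psi}\bar\mu\|_{*,L}\lesssim n\e\sqrt\delta .
\end{gather*}
\end{lem}

\begin{proof}
We have $\|\mu\|_1\lesssim n\e$, and $u$ is the sum of a term of size $O(\delta)$ in $L^1$ and one of size $O(\delta)$ in $L^2$. With Lemma~\ref{l:phase}, this gives the bounds on $\psi$, $u$ and $d$. The bounds on $\varphi$ and $M$ follow from \eqref{eq:conv}, since $\varphi-\psi$ and $M-e^{i\psi}$ are $O(d)$.

Next, $w\bar\beta=e^{i\psi}\bar\beta+O(db)$ and $e^{-i\psi}G=1-u+i\tilde m_2+O(d^2)$. Inserting this in \eqref{eq:G} and conjugating, we find
\[
\beta=\db(u+i\varphi)+e^{i\psi}\bar\mu+\db\,O(d^2)+O\big(d(b+|\nabla\psi|)\big).
\]
By definition $V=-2i(\beta-\db(u+i\varphi))$. The bounds on $V$ follow, because \eqref{eq:f} gives $\int d^2\lesssim\int f_1^{3/2}+f_2^2+u^2\lesssim n\delta^{3/2}$.
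\end{proof}

The phase of a minimizer stays almost constant over exponentially large distances.

\begin{lem}\label{l:osc}
For all $x,y\in\R^2$ we have $|\psi(x)-\psi(y)|\lesssim\sqrt s\,\big(1+\lambda\sqrt{\ln(2+|x-y|)}\big)$.
\end{lem}

\begin{proof}
Let $R=\max(|x-y|,\sqrt n)$. By Lemma~\ref{l:tame}, both $\|\psi-\varphi*\kappa_{\sqrt n}\|_\infty$ and $|\varphi*\kappa_R(x)-\varphi*\kappa_R(y)|$ are $O(\delta)$. It remains to estimate $\varphi*(\kappa_{\sqrt n}-\kappa_R)$ at an arbitrary point, which we take as the origin of polar coordinates $(r,\vartheta)$.

Let $\Gamma$ be the radial solution of $\Delta\Gamma=\kappa_{\sqrt n}-\kappa_R$ supported in $B_R$. It satisfies $|\nabla^\ell\Gamma|\lesssim(\sqrt n+r)^{-\ell}$ for $\ell=1,2$. By \eqref{eq:divcurl},
\[
\int\varphi\,\Delta\Gamma=\int\nabla\Gamma\cdot V+\lambda\int uM\cdot\nabla\Gamma+\lambda\int\Gamma u\dv M .
\]
The first term is $O(\delta)$, and the second is $O(\lambda\sqrt{s\ln(2R/\sqrt n)})$. For the third, multiply \eqref{eq:EL} by $\Gamma\partial_\vartheta\m$ and integrate by parts. Using $\curl\partial_\vartheta M-\partial_\vartheta\curl M=\dv M$, we obtain
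\[
\lambda\int\Gamma u\dv M=-2\im\int r\Gamma'e^{-2i\vartheta}\mathcal Q+O\Big(\lambda\int|u||\nabla\m|\Big),
\]
where $\mathcal Q=\db\m\cdot\db\m$. Now $|M|^2\mathcal Q=\beta(2\db u-\beta)$, and $\mathcal Q=\db\m\cdot\mathbf B=-\m\cdot\db\mathbf B$. Therefore
\[
\mathcal Q=|M|^2\mathcal Q+u^2\mathcal Q=2\db(u\beta)+O(|u||\nabla\mathbf B|+b^2),
\]
and $\|\mathcal Q\|_{*,1}\lesssim s$ by \eqref{eq:B}. Since $\|r\Gamma'e^{-2i\vartheta}\|_{(1)}\lesssim1$, the third term is $O(s)$.
\end{proof}

The next lemma says that the dipoles are aligned with the phase, and that a fixed fraction of them lie close together.

\begin{lem}\label{l:align}
We have $\int\gamma\asymp n\e$ and, for all $L>0$,
\begin{equation}\label{eq:align}
\|\mu-i\gamma\|_{*,L}\lesssim n\e\Big(\frac1{\sqrt T}+\Big(\frac1T+\frac1n\Big)\frac{\sqrt n}L\Big).
\end{equation}
Moreover, some disc $B$ of radius $C\sqrt n$ satisfies $\int_B\gamma\gtrsim n\e$ and $\int_Bu^2\gtrsim\int u^2$.
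\end{lem}

\begin{proof}
By \eqref{eq:E} and Proposition~\ref{p:up} we have $\im\int\mu\gtrsim n\e$. By \eqref{eq:split} and \eqref{eq:near}, $\int\gamma=\im\int\mu+O(n\e/T)\asymp n\e$. Since $|\mu'-i\gamma|^2\le2\gamma(\gamma-\im\mu')$, we get $\|\mu'-i\gamma\|_1+\|\mu''\|_1\lesssim n\e/\sqrt T$. Using \eqref{eq:P}, \eqref{eq:f} and $t\ln(1+t)\le\min(t^{3/2},t^2)$, we also have
\[
\|P(\tilde\m)\|_1\lesssim\frac\delta T\int\Big(\frac{f_1}\delta\Big)^{3/2}+\frac{f_2^2+u^2}{\delta^2}\lesssim\frac\delta T(n+T).
\]
Now \eqref{eq:align} follows from \eqref{eq:split}.

To find $B$, assume first that $n\ge n_0$, a large constant. Apply Proposition~\ref{p:low} with $\Lambda=\nu\sqrt n$ and compare with Proposition~\ref{p:up}. For a small absolute $\nu$ this gives $\|\mu*\kappa_\Lambda\|_2^2\gtrsim\delta^2$. As $\|\mu\|_1\lesssim n\e$, there is a point $x_0$ with $|\mu*\kappa_\Lambda(x_0)|\ge c\e$. By \eqref{eq:align},
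\[
\gamma*\kappa_\Lambda(x_0)\ge c\e-C\nu^{-3}(T^{-1/2}+1/n)\e\ge c\e/2
\]
if $n_0$ is large. We take $B=B(x_0,\Lambda)$.

If $n<n_0$, test \eqref{eq:align} with $\zeta=\min(1,\dist(\cdot,U)/L)$. By Lemma~\ref{l:cores}, $|\int\zeta\mu|\lesssim s=\lambda T\,n\e$. So $\int\zeta\gamma\le\frac12\int\gamma$ if $L$ is a large constant, and we can take for $B$ one of the $O(n_0)$ discs $B(x_k,L+2)$.

Finally, \eqref{eq:gamma} implies $\lambda\gamma\lesssim u^2+\lambda(\gamma-\im\mu')$. Hence $\int_Bu^2\ge cT\delta^2-C\delta^2\gtrsim\int u^2$.
\end{proof}

\section{Binding energy}\label{s:bind}

In this section the indices $1,2$ on $s,T,\e,\delta$ refer to two degrees $n_1,n_2$.

\begin{prop}\label{p:binding}
Let $n_1\ge n_2\ge1$ and $s_1\le s_0$. If $I(n_1)$ and $I(n_2)$ are attained, then
\[
I(n_1+n_2)\le I(n_1)+I(n_2)-c\,\Theta,\qquad\Theta=n_2\e_1\e_2\asymp\frac{\sigma^2n_2}{\ln(1/s_1)\ln(1/s_2)} .
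\]
\end{prop}

\begin{proof}
We call a quantity \emph{negligible} if it is $O(\Theta/T_1)$. To recognize such quantities we use $T_1\le T_2$ and
\begin{equation}\label{eq:rules}
\delta_2^2\le\Theta,\qquad\lambda\delta_2\le\lambda n_2\e_2=2T_1\Theta,\qquad\lambda T_2\lesssim\sqrt{s_2}\,T_2\lesssim s_1^{1/3}.
\end{equation}

\medskip\noindent\emph{Step 1: Truncation of the smaller minimizer.}
Let $\m$ be a minimizer of degree $n_2$, translated so that the disc of Lemma~\ref{l:align} is centred at the origin. Consider the annuli $\{8^k<|x|/\sqrt{n_2}<8^{k+1}\}$ with $\lambda^{-2}\le k\le2\lambda^{-2}$. There are only $O(s_0\lambda^{-2})$ cores, so at least half of these annuli meet none of them. On one of those, $\int b^2+u^2\lesssim\lambda^2s_2$. By \eqref{eq:cacc}, Lemma~\ref{l:cut} applies with $R=2\cdot8^k\sqrt{n_2}$ and the negligible error $\nu=C\lambda^2s_2$. After a corotation we may assume $\boldsymbol\xi=\mathbf e_1$. With $n'=\deg\m^\ins$, we have
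\begin{equation}\label{eq:trunc}
\E(\m^\ins)+I(n_2-n')\le I(n_2)+C\Theta/T_1 .
\end{equation}

The map $\m^\ins$ satisfies \eqref{eq:tame} with $n=n_2$. Let $\psi,d,\varphi,V$ be associated with it as in Lemma~\ref{l:tame}, with $\psi=0$ near infinity. We claim that
\begin{equation}\label{eq:psismall}
\|\psi\|_\infty\lesssim\sqrt{s_2}.
\end{equation}
Outside $B_{r+\sqrt{n_2}}$ this holds because $\m^\ins$ is close to $\mathbf e_1$. The bound on $\|\nabla\psi\|_\infty$ extends it up to $\partial B_{r-\sqrt{n_2}}$. Inside that circle $\psi$ is the phase of $\m$, and Lemma~\ref{l:osc} applies with $\ln R\lesssim\lambda^{-2}$.

Let $\chi$ be a cut-off function between $B_R$ and $B_{2R}$, and let $\gamma_2=\chi\gamma$, where $\gamma$ belongs to $\m$. Since $\|\mu^\ins-\chi\mu\|_1\lesssim\lambda^2s_2$, Lemma~\ref{l:tame}, \eqref{eq:align} and \eqref{eq:psismall} give
\begin{equation}\label{eq:V2}
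\|V+2\gamma_2\mathbf e_1\|_{*,L}\lesssim n_2\e_2\big(T_2^{-1/2}+\sqrt{n_2}/L\big)\qquad\text{for }\sqrt{n_2}\le L\le R .
\end{equation}

\medskip\noindent\emph{Step 2: Removing the low frequencies of its phase.}
Let $L'=T_1\sqrt{n_2}$ and define
\[
\varphi_0=\varphi*\kappa_{L'},\qquad\hat\m=(e^{-i\varphi_0}M^\ins,u^\ins),\qquad\hat\varphi=\varphi-\varphi_0 .
\]
Then $\deg\hat\m=n'$, and $\hat d=|\hat\m-\mathbf e_1|+|\hat\varphi|$ vanishes outside $B_{5R}$. Put $Y=\|\nabla\varphi*\kappa'_{L'}\|_2\lesssim\delta_2$. We have $\int\nabla\varphi\cdot\nabla\varphi_0=Y^2\ge\|\nabla\varphi_0\|_2^2$ and $\|\nabla\varphi_0\|_{(L')}\lesssim Y/L'$. Hence
\begin{align*}
D(\hat\m)-D(\m^\ins)&\le-\int(\nabla\varphi+V)\cdot\nabla\varphi_0+\frac12\|\nabla\varphi_0\|_2^2\\
&\le-\frac{Y^2}2+\frac{Cn_2\e_2Y}{L'}\le\frac{C\delta_2^2}{T_1^2}.
\end{align*}
Since $\|\varphi_0\|_\infty\lesssim\sqrt{s_2}$, the DMI energy changes by $O(\sqrt{s_2}\,\lambda n_2\e_2)$. Both errors are negligible, so \eqref{eq:trunc} holds for $\hat\m$.

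The bounds \eqref{eq:tame} hold for $\hat\m$, and \eqref{eq:V2} holds for $\hat V=\hat\jmath-\nabla\hat\varphi=V+\hat u^2\nabla\varphi_0$. The set $\{|\hat u|\ge1/2\}$ is still covered by the cores of $\m$. For $L\ge\sqrt{n_2}$ we have
\begin{equation}\label{eq:hat}
[\hat u]_L\lesssim\delta_2,\qquad[\hat d]_L\lesssim T_1n_2\e_2,\qquad\big\||\nabla\hat\m|*\kappa_L\big\|_\infty\lesssim\frac{n_2}{L^2}+\frac{\sqrt{s_2}}L .
\end{equation}
The second bound follows from $\hat d\lesssim d+d*\kappa_{L'}+|\psi-\psi*\kappa_{L'}|$. The third follows from Lemma~\ref{l:cores}, which gives $\int_U|\nabla\hat\m|\lesssim n_2$ and $\int_{\R^2\setminus U}|\nabla\hat\m|^2\lesssim s_2$.

\medskip\noindent\emph{Step 3: Superposition.}
Let $\m^1$ be a minimizer of degree $n_1$. We translate and corotate it so that its disc from Lemma~\ref{l:align} is centred at the origin and $\psi_1(0)=0$. By Lemma~\ref{l:osc},
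\begin{equation}\label{eq:psi1}
|\psi_1|\lesssim\sqrt{s_1}\qquad\text{on }B_{R^2}.
\end{equation}
For $Z\in\R^2$ let $\m^2=\hat\m(\cdot-Z)$, and let $\varphi_2,V_2,\hat d_2$ be the translates of $\hat\varphi,\hat V,\hat d$. Call $Z$ \emph{admissible} if the cores of $\m^1$ and $\m^2$ are disjoint. Then $1+u_1u_2\ge1/2$, and the product $w=w_1w_2$ of the stereographic coordinates defines a map $\m_Z\in\mathcal W$, with components
\[
M=\frac{M_1M_2}{1+u_1u_2},\qquad u=\frac{u_1+u_2}{1+u_1u_2}.
\]
Its topological density exceeds the sum of those of $\m^1$ and $\m^2$ by the curl of the compactly supported field $(u_2j_1+u_1j_2)/(1+u_1u_2)$. So $\deg\m_Z=n_1+n'$. Since $\db w/w$ is additive,
\[
2b^2=\frac{2|M_2|^2b_1^2+2|M_1|^2b_2^2+J_1\cdot J_2}{(1+u_1u_2)^2}.
\]
Inserting these formulas in \eqref{eq:E}, we obtain
\begin{equation}\label{eq:inter}
\E(\m_Z)-I(n_1)-\E(\hat\m)\le S(Z)+S'(Z)+CS''(Z),
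\end{equation}
where
\begin{align*}
S&=\int J_1\cdot J_2+u_1u_2,\qquad S'=2\lambda\im\int u_1M_1\partial M_2+u_2M_2\partial M_1,\\
S''&=\int\mathfrak e_1\hat d_2+\mathfrak e_2|\m^1-\mathbf e_1|+\lambda u_2^2|\nabla\m^1|+\lambda u_1^2|\nabla\m^2| .
\end{align*}
These three expressions make sense for every $Z$. We have $J_2=\nabla\varphi_2-\nabla^\perp u_2+V_2$, so the equations \eqref{eq:divcurl} for $\m^1$ give
\begin{equation}\label{eq:S}
S=\int J_1\cdot V_2-\lambda\int\big(u_1M_1\cdot\nabla\varphi_2+u_2\curl M_1\big)+O(S'').
\end{equation}

\medskip\noindent\emph{Step 4: Averaging the errors.}
Let $\sqrt{n_1}\le L\le R$ and $Z_0=2L\mathbf e_2$. Denote by $\langle\cdot\rangle$ the average in $Z$ with density $\kappa_L(Z-Z_0)$. Then
\[
\Big\langle\int f\,g(\cdot-Z)\Big\rangle=\int(f*\kappa_L)(x+Z_0)\,g(x)\,dx,
\]
and the convolution can be put on either factor or shared between them. By \eqref{eq:tame}, \eqref{eq:conv}, Lemma~\ref{l:tame}, \eqref{eq:hat} and \eqref{eq:psi1}, the four terms of $\langle S''\rangle$ are bounded by constant multiples of
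\[
\lambda n_1\e_1\frac{T_1n_2\e_2}L,\qquad\lambda n_2\e_2\sqrt{s_1},\qquad\lambda^2n_2\e_2,\qquad\lambda^2n_1\e_1\Big(\frac{n_2}{L^2}+\frac{\sqrt{s_2}}L\Big).
\]
The first three are $O(\sqrt{s_1}\,T_1\Theta)$ and the last is $O(\lambda T_2\Theta)$. The averages of $S'$ and of the second integral in \eqref{eq:S} are bounded by a constant multiple of
\[
\lambda\|u_1\|_2\frac{[\hat d]_L}L+\lambda[\hat u]_L\|\nabla M_1*\kappa'_L\|_2\lesssim\sqrt{s_1}\,T_1\lambda\delta_2 .
\]
By \eqref{eq:rules}, all these terms are negligible.

By Lemma~\ref{l:cores}, the non-admissible $Z$ form a set of area $O(n_2\delta_1^2+n_1\delta_2^2)$, hence of probability $O(n_2\e_1^2)$. For every $Z$ we have $|S|+|S'|\lesssim\sqrt{s_1s_2}$. So this set contributes $O(\sqrt{s_1s_2}\,T_2\Theta)$ to $\langle S+S'\rangle$, which is negligible too. Thus
\begin{equation}\label{eq:avg}
\big\langle\mathbf 1_{\rm admissible}\,(S+S'+CS'')\big\rangle\le\int(J_1*\kappa_L)(x+Z_0)\cdot\hat V(x)\,dx+\frac{C\Theta}{T_1}.
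\end{equation}

\medskip\noindent\emph{Step 5: The dipole interaction.}
Let $\Pi$ be the image of the measure $\gamma_2(x)\gamma_1(y)\,dx\,dy$ under $(x,y)\mapsto x-y$. By Lemma~\ref{l:align}, its mass is $O(n_1\Theta)$, and $\Pi(B_{C_2\sqrt{n_1}})\gtrsim n_1\Theta$ for an absolute constant $C_2\ge1$. Let $\nu>0$ be small. Among the scales $L=C_2\nu^{-2k-1}\sqrt{n_1}$, $0\le k\le1/\nu$, we choose one with
\begin{equation}\label{eq:gap}
\Pi(\{\nu L<|x|<L/\nu\})\lesssim\nu\,n_1\Theta .
\end{equation}
We take $s_0$ small in terms of $\nu$. Then $L\le\min(R,1/\e_1)$, and the numbers $T_1^{-1/2}$, $\sqrt{n_1}/L$ and $\lambda T_1L$ are at most $\nu$.

Let $\mathbb Q$ be the $L^2$ projection onto gradients. Since $\nabla\varphi_1=\mathbb Q(j_1-V_1)$,
\[
J_1*\kappa_L=K_L*V_1+\mathbb Qj_1*\kappa_L-\nabla^\perp u_1*\kappa_L .
\]
Here $K_L=L^{-2}K(\cdot/L)$, and $K=\kappa\,\mathrm{Id}-\nabla^2\Delta^{-1}\kappa$ is a smooth matrix field, equal to $-\frac1{2\pi}\nabla^2\ln|x|$ outside $B_1$. The two equations \eqref{eq:divcurl} give respectively
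\begin{align*}
\|\mathbb Qj_1*\kappa_L\|_{(L)}&\lesssim\lambda\,\frac{\|u_1\|_2+\|\mu_1\|_1}L\lesssim\frac{s_1}L,\\
\|\nabla u_1*\kappa_L\|_{(L)}&\lesssim\frac{\|J_1\|_2+\|\mathfrak e_1\|_1}{L^3}+\frac{\lambda\|\nabla M_1*\kappa'_L\|_2}{L^2}\lesssim\frac{\delta_1}{L^2}\Big(\frac1L+\lambda\Big).
\end{align*}
Both are $O(\nu n_1\e_1/L^2)$. Lemma~\ref{l:tame} and \eqref{eq:align} give $\|V_1+2e^{i\psi_1}\gamma_1\|_{*,L}\lesssim\nu n_1\e_1$. We pair with $\hat V$ and use \eqref{eq:V2}. The factor $e^{i\psi_1}$ can then be dropped, by \eqref{eq:psi1} inside $B_{R^2}$ and by the decay of $K$ outside. The integral in \eqref{eq:avg} is therefore equal to
\[
\frac4{L^2}\Big(\int K_{11}\Big(2\mathbf e_2+\frac xL\Big)\,d\Pi(x)+O(\nu n_1\Theta)\Big).
\]
The integrand is $-\frac1{8\pi}+O(\nu)$ for $|x|\le\nu L$, and it is $O(\nu^2)$ for $|x|\ge L/\nu$. In view of \eqref{eq:gap}, we can fix an absolute $\nu$ such that the last display is at most $-cn_1\Theta/L^2$. Then $L\lesssim\sqrt{n_1}$, and for small $s_0$ the right-hand side of \eqref{eq:avg} is at most $-c\Theta$.

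By \eqref{eq:inter}, some admissible $Z$ satisfies $\E(\m_Z)\le I(n_1)+\E(\hat\m)-c\Theta$. By \eqref{eq:subadd} we have $I(n_1+n_2)\le\E(\m_Z)+I(n_2-n')$, and \eqref{eq:trunc} for $\hat\m$ completes the proof.
\end{proof}

\section{Existence of minimizers and proof of Theorem~\ref{t:main}}\label{s:exist}

With strict subadditivity in hand, the compactness argument follows the usual pattern \cite{Lions,Melcher,DIL}.

\begin{prop}\label{p:exist}
If $\sigma^2n\le s_0$, then $I(n)$ is attained.
\end{prop}

\begin{proof}
We argue by induction on $n\ge1$, assuming that $I(p)$ is attained for $0<p<n$.

\emph{Step 1: Strict subadditivity.} We have
\begin{equation}\label{eq:strict}
I(n)<I(p)+I(n-p)\qquad\text{for all }p\in\Z\setminus\{0,n\}.
\end{equation}
For $0<p<n$ this is Proposition~\ref{p:binding}. For the other values of $p$, \eqref{eq:basic} bounds the right-hand side from below by $4\pi(1-4\lambda^2)(n+2)>4\pi n$.

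\emph{Step 2: A nontrivial limit.} Let $(\m^k)$ be a minimizing sequence. For large $k$, \eqref{eq:E} and Proposition~\ref{p:up} give $\|\mu^k\|_1\gtrsim n\e$. By \eqref{eq:apriori} and \eqref{eq:mu1}, it follows that $\int|u^k|^{5/2}\gtrsim\delta^2$. The Sobolev inequality on unit squares $\square$ gives
\[
\int|u^k|^{5/2}\lesssim\|u^k\|_{H^1}^2\,\sup_\square\|u^k\|_{L^{5/2}(\square)}^{1/2}.
\]
After translations and along a subsequence, $\m^k$ therefore converges weakly in $H^1_{\rm loc}$ to some $\m\in\mathcal W$ with $u\ne0$. In particular $\E(\m)>0$. Let $p=\deg\m$.

\emph{Step 3: Splitting.} Let $\nu>0$ be small. Along a further subsequence there is a radius $R\ge1$ such that
\[
\int_{|x|>R}|\nabla\m|^2+u^2\le\nu,\qquad\int_{B_{2R}\setminus B_R}|\nabla\m^k|^2+(u^k)^2\le\nu .
\]
Apply Lemma~\ref{l:cut} to $\m^k$. We may assume that the maps $\m^{k,\ins}$ all have the same degree $p'$ and converge weakly to a map $\m'$. Then $\m'=\m$ in $B_R$, $\deg\m'=p$ and $\E(\m')\ge\E(\m)-C\nu$.

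The anisotropy and DMI terms of $\m^{k,\ins}$ converge, since their integrands are supported in $B_{4R}$. The functionals $D\mp4\pi\deg=\|\db\m\pm i\,\m\times\db\m\|_2^2$ are weakly lower semicontinuous. Hence
\[
I(n)+C\nu\ge\E(\m)+4\pi|p'-p|+I(n-p')\ge\E(\m)+I(n-p),
\]
where we used \eqref{eq:subadd} and $I(p'-p)\le4\pi|p'-p|$. Now let $\nu\to0$. Since $\E(\m)>0$, we have $p\ne0$. By \eqref{eq:strict} we must have $p=n$, and $\m$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (i) follows from Propositions~\ref{p:up}, \ref{p:low} and~\ref{p:exist}. Part (ii) is Proposition~\ref{p:mob}. Part (iii) is the last assertion of Lemma~\ref{l:align}, after dividing lengths by $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
Let $n=|q|$. For $s\le s_0$ the claim follows from Theorem~\ref{t:main}, so assume $s>s_0$. By \eqref{eq:basic}, $4\pi n-I(n)\lesssim s$. For the converse let $p=\lfloor s_0/\sigma^2\rfloor$. Then $s_0/2\le\sigma^2p\le s_0$, so $I(p)\le4\pi p-c$. By \eqref{eq:subadd}, $4\pi n-I(n)\ge c\lfloor n/p\rfloor\gtrsim s$.
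\end{proof}

\end{document}
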